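\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\Ct}{\widetilde{\mathcal C}}
\newcommand{\Kt}{\widetilde{\mathcal K}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\df}{{\rm d}f}
\newcommand{\Gr}{{\rm Gr}}
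\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\begin{document}
\title[Hypersurfaces with ordinary double points]
{Hodge filtration of hypersurfaces\\ with ordinary double points\\ via one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorems of Dimca and Saito on the Hodge filtration of the complement and the Milnor fiber of a projective hypersurface with ordinary double points, including the degeneration of the pole order spectral sequence. It uses the blow-up of the singular points, a Koszul complex, and classical logarithmic Hodge theory. Mixed Hodge modules, $b$-functions, Brieskorn modules and Thom-Sebastiani theorems are not needed. The proof also covers the degrees that were excluded before, so that the variant of Wotzlaw's conjecture with symbolic powers holds in general. The original conjecture fails for the Segre cubic in $\PP^8$.
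\end{abstract}
\maketitle

\sect{Introduction}
Let $f\in R:=\C[x_0,\dots,x_n]$ be a reduced homogeneous polynomial of degree $d$, where $n\ges2$. It defines a hypersurface $Y\subset X:=\PP^n$ with complement $U$, singular locus $\Sigma$, and Milnor fiber $F_f:=f^{-1}(1)$. Except in (2.5), we assume
$$\hbox{every point of $\Sigma$ is an ordinary double point of $Y$.}\leqno({\rm ODP})$$
Let $J\subset R$ be the Jacobian ideal of $f$, and $\Ic\subset\OO_X$ the reduced ideal of $\Sigma$. Put
$$m:=[n/2],\qquad I^{(i)}:=\textstyle\bigoplus_k\Gamma(X,\Ic^i(k))\subset R,$$
where a non-positive power of an ideal means the unit ideal. Let $\Om^\bullet$ be the polynomial differential forms on $\C^{n+1}$, graded by $\deg x_i=\deg\ddd x_i=1$, and put
$$N:=H^n(\Om^\bullet,\df\wedge),\qquad M:=H^{n+1}(\Om^\bullet,\df\wedge),\qquad\hbox{so that}\quad M_k=(R/J)_{k-n-1}.$$

For smooth $Y$, the graded pieces of the Hodge filtration $F$ on $H^n(U,\C)$ and $H^n(F_f,\C)$ are graded pieces of $M$, by Griffiths \cite{Gri} and Steenbrink \cite{St1}. Dimca and Saito \cite{DS2} extended both results, in certain ranges, to the case (ODP). We deduce their two extensions from a single resolution. The first is the following (see (2.2) below). Here $P$ is the pole order filtration, and the subscript $\la$ denotes a monodromy eigenspace, see (1.4).

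\hd{Theorem 1} (\cite[Theorem 2]{DS2}). {\it Assume {\rm(ODP)}. For $k\les nd/2$ we have canonical isomorphisms
$$\Gr_F^pH^n(F_f,\C)_\la=\Gr_P^pH^n(F_f,\C)_\la=M_k,$$
where $p=[n+1-k/d]$ and $\la=\exp(-2\pi\sqrt{-1}\,k/d)$. Moreover the pole order spectral sequence degenerates at $E_2$.}
\medskip

The second is a variant of a conjecture of Wotzlaw \cite[6.5]{Wo} (see (2.3) below).

\hd{Theorem 2.} {\it Assume {\rm(ODP)}. For all $p,q\in\Z$ with $p+q=n$ we have a canonical isomorphism}
$$\Gr_F^pH^n(U,\C)=\bigl(I^{(q-m+1)}/I^{(q-m)}J\bigr)_{(q+1)d-n-1}.$$

This is Conjecture 2 of \cite{DS2}. It is proved there (Theorem 8) unless $n$ is odd and $m<q<m+[d/2]$. Our argument does not distinguish that range, where the result appears to be new. In all the cases treated in \cite{DS2}, the isomorphism is determined by rational integrals as in Griffiths' theorem, see (2.4). Wotzlaw's own formulation has ordinary powers of $I:=I^{(1)}$ in place of the $I^{(i)}$, and we give a counterexample to it in (2.7).

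The proofs in \cite{DS2} start from the Hodge filtration of the mixed Hodge module $\OO_X(*Y)$ and its relation with $b$-functions. They reach the eigenvalues $\la\ne1$ by adding variables to $f$ and applying Thom-Sebastiani theorems for $b$-functions, Gauss-Manin complexes and spectra. Together with \cite[Theorem 5.3]{DS1} this gives Theorem 1 and the vanishing
$$N_k=0\quad\hbox{for}\quad k<nd/2,\leqno(0.1)$$
which was first obtained in \cite{DiSt}, \cite{Di3}, also by means of Hodge modules. Then (0.1) is used to verify the hypothesis of \cite[Theorem 2]{DSW}, whose proof needs a formula for the Hodge ideals of a node and a calculation with Brieskorn modules. The degeneration was later extended to weighted homogeneous isolated singularities in \cite{Sa}. Recent work relies on the same arguments: \cite{JS} quotes the degeneration and (0.1), and \cite[Section 2]{KT} treats the case of one node by Hodge ideals and \cite{DSW}.

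None of these results is used here. The only Hodge theory in our proof is the classical description (1.5.1) of $F$ by logarithmic forms. The point is that, once $\Sigma$ is blown up, $\df$ becomes a {\it nowhere vanishing} twisted logarithmic form. Its Koszul complex is then exact, and resolves the sheaves of logarithmic forms. The terms of this resolution split into line bundles near the exceptional divisor, so their direct images can be read off, see Theorem (2.1). For $k\les nd/2$ we get back the usual Koszul complex, and this leads to Theorem 1 and (0.1). In general we get a Koszul complex with powers of $\Ic$ inserted, and this leads to Theorem 2. The nodes have to impose independent conditions only in a degree exceeding that of \cite[Theorem 2, condition $(B)$]{DSW} by $d-1$, which is why no exceptional range occurs.

Several ingredients are borrowed. For smooth divisors, resolutions of logarithmic forms by forms with higher poles, or by a Koszul complex, go back to \cite{Gri}, \cite{De1}, \cite{Gre}. Logarithmic complexes were applied to Milnor fibers of cones in \cite{Es}, and blowing up the nodes is a standard way to calculate Hodge numbers, see \cite{Sc}, \cite{Cy}. Deducing (0.1) from a comparison of $F$ with $P$ is the strategy of \cite{DiSt}, \cite{Di3}, \cite{DS2}. Lemma (1.3) and the assertions (2.2.2), (2.3.1) are known from \cite{Di2}, \cite{DS1}, \cite{DSW}, and we include their short proofs.

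Section 1 sets up the complexes and states what we use from Hodge theory. Section 2 contains the proofs, which are complete at the end of (2.3). They are followed by some complements, including Theorems 9 and 4 of \cite{DS2}.

\sect{1. Preliminaries}
This section introduces the Koszul and Gauss-Manin complexes as complexes of sheaves on $X$. Sheaves are analytic, and GAGA is used freely. We write $\sigma_{>p}$ and $\sigma_{\ges p}$ for the subcomplexes formed by the terms of degree $>p$ and $\ges p$.

\hd{1.1. Koszul complexes.} Let $\A^j_l$ be the sheaf on $X$ of holomorphic $j$-forms on the $\C^*$-bundle $V:=\C^{n+1}\setminus\{0\}\to X$ which are homogeneous of degree $l$. It is a direct sum of $\binom{n+1}{j}$ copies of $\OO_X(l-j)$. Its cohomology therefore vanishes except for
$$H^0(X,\A^j_l)=\Om^j_l,\qquad H^n(X,\A^j_l)=(\Om^{n+1-j}_{-l})^\vee,\leqno(1.1.1)$$
the duality being induced by the exterior product. In particular $\A^j_l$ has no higher cohomology if $l>0$. For $k\in\Z$ let $\K_k$ be the complex with differential $\df\wedge$ and terms
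$$\K_k^j:=\A^j_{k-(n+1-j)d}\qquad(0\les j\les n+1).$$
It is exact outside $\Sigma$, since $\df$ does not vanish there.

\hd{1.2. Local model.} Let $y\in\Sigma$, say with $x_0(y)\ne0$, and let $\mm\subset\OO_{X,y}$ be the maximal ideal. By the Morse lemma there are coordinates $z_1,\dots,z_n$ of $X$ at $y$ with $f=\frac12x_0^d\sum_iz_i^2$. Put
$$e_0:=\ddd x_0/x_0,\qquad e_i:=\ddd z_i+\tfrac d2z_ie_0\quad(1\les i\les n),\qquad\theta:=e_1\wedge\dots\wedge e_n.$$
The forms $x_0^le_S$, where $e_S:=\bigwedge_{i\in S}e_i$ and $S\subset\{0,\dots,n\}$ has $j$ elements, are a basis of $\A^j_l$ near $y$. We have
$$\df=x_0^d\,\textstyle\sum_{i=1}^nz_ie_i.\leqno(1.2.1)$$
In particular the partial derivatives of $f$ generate $\Ic$. If $u$ is a homogeneous polynomial of degree $\mu$ in $z$, then $\ddd u=\sum_i(\dd u/\dd z_i)e_i-\frac d2\mu ue_0$. Since $\ddd e_i=-\frac d2e_0\wedge e_i$, we get
$$\ddd(x_0^lu\,\theta)=\bigl(l-\tfrac d2(n+\mu)\bigr)\,x_0^lu\,e_0\wedge\theta.\leqno(1.2.2)$$

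Let $\La$ be the exterior algebra over $\OO_{X,y}$ on $e_1,\dots,e_n$, with differential $\sum_iz_ie_i\wedge$. This is the Koszul complex of $z_1,\dots,z_n$, and its only cohomology is $\C\theta$ in degree $n$. Omitting the powers of $x_0$, we have by (1.2.1) a decomposition of complexes
$$\K_{k,y}=\La\oplus(e_0\wedge\La).\leqno(1.2.3)$$
For $b\in\Z$ define a subcomplex $\La\an b\subset\La$ by $\La\an b^j:=\mm^{b+j-n}\La^j$. Then
$$\La\an b=\La\ \hbox{ if }\ b\les0,\qquad\La\an b\ \hbox{ is exact if }\ b\ges1.\leqno(1.2.4)$$
Indeed, the differential raises the degree in $z$ by exactly one. So the $j$-forms with polynomial coefficients of degree $<b+j-n$ make up a complementary subcomplex, and this contains $\theta$ if $b\ges1$.

\hd{1.3. Lemma} (cf.\ \cite[Theorem 3.1]{Di2}, \cite{DS1}). {\it {\rm(i)} We have $H^j(\Om^\bullet,\df\wedge)=0$ for $j<n$, and the natural map $N_k\to\bigoplus_{y\in\Sigma}H^n(\K_{k+d,y})$ is injective.

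{\rm(ii)} The cokernel of the evaluation map $R_{k-n-1}\to\Gamma(X,\OO_\Sigma(k-n-1))$ is dual to $N_{nd-k}$.}

\medskip\noindent{\it Proof.} The cohomology sheaves of $\K_k$ have finite support, so there is a spectral sequence
$$E_1^{j,i}=H^i(X,\K_k^j)\Longrightarrow\Gamma(X,\Hc^{i+j}\K_k).$$
By (1.2.3) we have $\Hc^j\K_k=0$ for $j<n$, and $\Hc^{n+1}\K_k=\OO_\Sigma(k-n-1)$. Only the rows $i=0,n$ occur, so the only possible differential after the first is $E^{0,n}_{n+1}\to E^{n+1,0}_{n+1}$. Hence $E_2^{j,0}$ injects into the abutment for $j\les n$, which gives (i). The cokernel of the map from $E_2^{n+1,0}=M_k$ to the abutment is $E_2^{1,n}$, and this is $(N_{nd-k})^\vee$ by (1.1.1). So (ii) follows.

\hd{1.4. Pole order filtration.} Fix an integer $r\in[1,d]$, and put $\al:=r/d$, $\la:=\exp(-2\pi\sqrt{-1}\,\al)$. Whenever $k$ and $p$ occur together, they are related by
$$k=r+(n-p)d,\qquad\hbox{so that}\quad p=[n+1-k/d].\leqno(1.4.1)$$
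The monodromy eigenspace $H^j_\la:=H^j(F_f,\C)_\la$ is the subspace on which the pull-back by $x\mapsto\zeta x$ acts as $\zeta^r$ for $\zeta^d=1$. For $r=d$ it is $H^j(U,\C)$.

Define a filtered complex $(\Cc,P)$ with differential $D:=\ddd-\dd_t\,\df\wedge$ by
$$\Cc^j:=\textstyle\bigoplus_{i\ges0}\A^j_{r+id}\,\dd_t^i,\qquad P^p\Cc^j:=\bigoplus_{0\les i<j-p}\A^j_{r+id}\,\dd_t^i,$$
where $\dd_t$ is a formal variable. Then $P^{n+1}\Cc=0$ and, up to the sign of the differential,
$$\Gr_P^p\Cc=\sigma_{>p}\K_k.\leqno(1.4.2)$$
Let $(C,P)$ be the complex of global sections, with $C^j=\bigoplus_{i\ges0}\Om^j_{r+id}\,\dd_t^i$. Let $\iota$ be the contraction with $\frac1d\sum_ix_i\,\dd/\dd x_i$, and put
$$\rho(\eta\,\dd_t^i):=\al(\al+1)\cdots(\al+i-1)\,(\iota\eta)|_{F_f}\qquad(\eta\in\A^j_{r+id}).$$
From $\iota\,\df=f$ and $(\ddd\iota+\iota\ddd)\eta=(\al+i)\eta$ we get $\rho D=-\ddd\rho$. So $\rho$ induces maps $\HH^{j+1}(X,\G)\to H^j_\la$ for every subcomplex $\G\subset\Cc$. The {\it pole order filtration} is given by
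$$P^pH^n_\la:=\rho\bigl(H^{n+1}(P^pC)\bigr),$$
see \cite[Chapter 6]{Di1}, \cite[Section 2]{Di3}.

If we allow all $i\in\Z$ in the definition of $(C,P)$, we get the degree $r$ part of the microlocal Gauss-Manin complex. This only adds $\C\,\dd_t^{-1}$ to $C^0$ when $r=d$. The spectral sequences of these filtered complexes, for $r\in[1,d]$, form the {\it pole order spectral sequence} of \cite[(1.2.4)]{DS2}. (The filtration there is shifted by one, and the other degrees are obtained by multiplying by powers of $\dd_t$.) By Lemma (1.3)(i) the $E_1$-term consists of $N$ and $M$. The $E_s$-term thus consists of a subspace $N^{(s)}$ of $N$ and a quotient $M^{(s)}$ of $M$, with differential
$$\ddd^{(s)}:N^{(s)}_k\to M^{(s)}_{k-(s-1)d}.$$
Here $\ddd^{(1)}$ is induced by $\ddd$, and
$$M_k=H^{n+1}(\Gr_P^pC),\qquad M_k^{(\infty)}=\Gr_P^pH^{n+1}(C).$$

\hd{1.5. Hodge filtration.} Let $\pi:\Xt\to X$ be the blow-up of $\Sigma$, with exceptional divisor $E$, and let $\Yt$ be the proper transform of $Y$. Then $\Yt$ is smooth and transversal to $E$, and $\pi^*Y=\Yt+2E$. Put
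$$Z:=\Yt+E,\qquad\Lc^j:=\Om^j_{\Xt}(\log Z)\otimes\pi^*\OO_X(r-d)\otimes\OO_{\Xt}\bigl(-\lceil2\al-2\rceil E\bigr).$$
Over $U$, the sections of $\Lc^j$ are the forms on $V$ of degree $r-d$ annihilated by $\iota$. Restriction to the cyclic \'etale covering $F_f$ of $U$ identifies them with the forms on $F_f$ having the character $\zeta^r$, and the exterior derivative of $F_f$ becomes
$$\nabla=\ddd+(1-\al)\,\tfrac{\df}{f}\wedge.$$
The residues of $\nabla$ on $\Lc^0$ are $1-\al$ along $\Yt$ and $\lceil2\al\rceil-2\al$ along $E$. Both lie in $[0,1)$, so $(\Lc^\bullet,\nabla)$ is the logarithmic complex of Deligne's canonical extension. By the Hodge theory of cyclic coverings, restriction to $F_f$ induces isomorphisms
$$\HH^j(\Xt,\sigma_{\ges p}\Lc^\bullet)\buildrel\sim\over\longrightarrow F^pH^j_\la\qquad(j,p\in\Z).\leqno(1.5.1)$$
This is the $E_1$-degeneration theorem \cite[3.2.13]{De2} for $F_f$, decomposed under the covering group. See \cite[Section 3, especially Theorem 3.2]{EV}, where $\Lc^0$ is the inverse of the sheaf denoted by $\Lc^{(d-r)}$, and also \cite{Es}. It is a general fact about coverings branched along a divisor with normal crossings.

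\sect{2. Proofs of the main theorems}
We first describe the Hodge filtration by a subcomplex of $\Cc$, and then deduce Theorems 1 and 2.

\hd{2.1. Theorem.} {\it Let $\A'^{\,j}_l\subset\A^j_l$ be the subsheaf which equals $\A^j_l$ outside $\Sigma$, and whose stalk at $y\in\Sigma$ is
$$\textstyle\bigoplus_{|S|=j}\mm^{c(l,S)}\,x_0^le_S\qquad\hbox{with}\quad c(l,S):=\lceil2l/d\rceil-|S\setminus\{0\}|.\leqno(2.1.1)$$
These subsheaves are independent of the coordinates, and define subcomplexes $\Cc'\subset\Cc$ and $\K'_k\subset\K_k$. For all $j,p$ the map $\rho$ induces isomorphisms}
$$\HH^{j+1}(X,P^p\Cc')=F^pH^j_\la,\qquad\HH^{j+1}(X,\sigma_{>p}\K'_k)=\Gr_F^pH^j_\la.\leqno(2.1.2)$$

\noindent{\it Proof.} Put $\widetilde V:=V\times_X\Xt$. Let $\At^j_l$ be the sheaf on $\Xt$ of homogeneous sections of degree $l$ of $\Om^j_{\widetilde V}(\log E)(-\lceil2l/d\rceil E)$, where $E$ also denotes its pull-back. If $\ep,v$ are local equations of $E,\Yt$ on an open set where $x_0\ne0$, then
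$$\At^j_l=x_0^l\,\ep^{\lceil2l/d\rceil}\bigl(\Om^j_{\Xt}(\log E)\oplus e_0\wedge\Om^{j-1}_{\Xt}(\log E)\bigr).$$
We may assume $f=x_0^d\ep^2v$, so that
$$\df=x_0^d\,\ep^2\bigl(\ddd v+2v\,\ddd\ep/\ep+v\cdot d\cdot e_0\bigr).$$
This is a nowhere vanishing section of the vector bundle $\At^1_d$. Indeed, the coefficient of $e_0$ is nonzero outside $\Yt$, and along $\Yt$ the form $\ddd v$ is part of a basis of $\Om^1_{\Xt}(\log E)$ by transversality. Logarithmic forms twisted by a multiple of $E$ are stable under $\ddd$. Replacing $\A$ by $\At$ in (1.1) and (1.4), we thus get complexes $\Kt_k$ and $(\Ct,P)$, and $\Kt_k$ is {\it exact.}

It follows that $\Gr_P^p\Ct=\sigma_{>p}\Kt_k$ has cohomology only in degree $p+1$, where it equals $\df\wedge\At^p_{r-d}$. We have
$$\df\wedge e_0=-\tfrac1d\,\df\wedge\bigl(\tfrac{\ddd v}v+2\tfrac{\ddd\ep}\ep\bigr),\qquad\Om^p_{\Xt}(\log Z)=\Om^p_{\Xt}(\log E)+\tfrac{\ddd v}v\wedge\Om^{p-1}_{\Xt}(\log E),$$
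and hence $\df\wedge\At^p_{r-d}=\df\wedge\Lc^p$. For $\omega\in\Lc^p$ we also have
$$\iota(\df\wedge\omega)=f\omega,\qquad D(\df\wedge\omega)=-\df\wedge\nabla\omega.$$
So $\omega\mapsto(\df\wedge\omega)\,\dd_t^0$ is an injective morphism of filtered complexes $(\Lc^\bullet,\sigma_{\ges})\to(\Ct[1],P)$, and is a quasi-isomorphism on each graded piece. By decreasing induction on $p$, the maps $\sigma_{\ges p}\Lc^\bullet\to P^p\Ct[1]$ are quasi-isomorphisms. Since $\rho(\df\wedge\omega)=\omega|_{F_f}$, we get from (1.5.1)
$$\rho:\HH^{j+1}(\Xt,P^p\Ct)\buildrel\sim\over\longrightarrow F^pH^j_\la.\leqno(2.1.3)$$

We now take the direct image. In the chart $\ep=z_1$ over $y\in\Sigma$ we have $\ddd z_i/\ep=\ddd(z_i/z_1)+(z_i/z_1)\,\ddd\ep/\ep$, so the $\ddd z_i/\ep$ are a basis of $\Om^1_{\Xt}(\log E)$. The same holds in the other charts. Thus $e_0,e_1/\ep,\dots,e_n/\ep$ is a basis of $\At^1_0$, and over a neighborhood of $y$ we get
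$$\At^j_l=\textstyle\bigoplus_{|S|=j}\OO_{\Xt}\bigl(-c(l,S)E\bigr)\,x_0^le_S.$$
For the blow-up of a point, the cohomology of line bundles on $\PP^{n-1}$ gives
$$\pi_*\OO_{\Xt}(-cE)=\Ic^c\quad(c\in\Z),\qquad R^i\pi_*\OO_{\Xt}(-cE)=0\quad(i>0,\ c>-n).$$
Hence $\A'^{\,j}_l=\pi_*\At^j_l$, which proves the first assertion. Only positive $l$ occur in $\Ct$, and for these $c(l,S)>-n$. So ${\mathbf R}\pi_*P^p\Ct=P^p\Cc'$, and (2.1.3) is the first isomorphism of (2.1.2). In particular the maps $\HH^j(X,P^{p+1}\Cc')\to\HH^j(X,P^p\Cc')$ are all injective, and the long exact sequence gives the second isomorphism. Theorem (2.1) is proved.
\medskip

Substituting $l=k-(n+1-j)d$ in (2.1.1), we find in the notation of (1.2)
$$\K'_{k,y}=\La\an{b-2}\oplus\bigl(e_0\wedge\La\an b\bigr)\qquad\hbox{with}\quad b:=\lceil2k/d\rceil-n.\leqno(2.1.4)$$
For $j\les p$ we have $l\les0$, and hence
$$\K'^{\,j}_k=\K^j_k\qquad(j\les p).\leqno(2.1.5)$$

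\hd{2.2. Proof of Theorem 1.} Let $k\les nd/2$, and define $r,p$ by (1.4.1). By (2.1.4) and (1.2.4) we have $\K'_{k'}=\K_{k'}$ for all $k'\les k$, so that $P^p\Cc'=P^p\Cc$. The terms of this complex have no higher cohomology by (1.1.1). Theorem (2.1) therefore says that
$$\rho:H^{n+1}(P^pC)\buildrel\sim\over\longrightarrow F^pH^n_\la.$$
In particular $F^pH^n_\la=P^pH^n_\la$. The same holds for $p+1$. Since the cokernel of $H^{n+1}(P^{p+1}C)\to H^{n+1}(P^pC)$ is $H^{n+1}(\Gr_P^pC)=M_k$, we get the isomorphisms of Theorem 1. The isomorphism $M_k\to\Gr_P^pH^n_\la$ factors through the quotient $M_k^{(\infty)}$, so
$$\hbox{no nonzero differential $\ddd^{(s)}$ has its target in degree $\les nd/2$.}\leqno(2.2.1)$$

Next we show (cf.\ \cite[Theorem 5.3]{DS1}) that
$$\ddd^{(1)}:N_k\to M_k\ \hbox{ is injective for every }\ k\ne nd/2.\leqno(2.2.2)$$
Let $\omega\in\Om^n_k$ with $\df\wedge\omega=0$. Near $y\in\Sigma$ we can write $\omega=c_yx_0^k\theta+\df\wedge\eta$ with $c_y\in\C$, by (1.2.3). Then (1.2.2) gives
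$$\ddd\omega=(k-nd/2)\,c_y\,x_0^k\,e_0\wedge\theta-\df\wedge\ddd\eta.$$
If the class of $\ddd\omega$ in $M_k$ is zero, then $\ddd\omega$ vanishes at $y$, and so $c_y=0$. As this holds for every $y$, the class of $\omega$ is zero by Lemma (1.3)(i).

By (2.2.2), $N^{(2)}$ is concentrated in degree $nd/2$, and (2.2.1) then gives $\ddd^{(s)}=0$ for $s\ges2$. This proves Theorem 1. For $k<nd/2$ the map $\ddd^{(1)}$ is both zero and injective on $N_k$, which proves (0.1).

\hd{2.3. Proof of Theorem 2.} We first note that
$$H^1\bigl(X,\Ic^{c+1}(l-n-1)\bigr)=0\qquad\hbox{if}\quad c\ges0,\ \ l-c(d-1)>nd/2.\leqno(2.3.1)$$
We argue as in \cite[Lemma 2.6]{DSW}. Let $0\les i\les c$. By (0.1) and Lemma (1.3)(ii), for each $y\in\Sigma$ there is $g_y\in R_{l-n-1-i(d-1)}$ vanishing on $\Sigma\setminus\{y\}$ but not at $y$. The products of the $g_y$ with $i$ partial derivatives of $f$ belong to $I^{(i)}_{l-n-1}$, and they span the sections of $(\Ic^i/\Ic^{i+1})(l-n-1)$. So $R_{l-n-1}$ surjects onto the sections of $(\OO_X/\Ic^{c+1})(l-n-1)$, and this is (2.3.1).

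Now take $r=d$, so that $k=(q+1)d$. If $q<m$, then $k\les nd/2$ and Theorem 1 applies. Assume $a:=q-m\ges0$, and define a subcomplex $\K\an a\subset\K_k$ by
$$\K\an a^j:=\Ic^{a+j-n}\K^j_k,\qquad\hbox{so that}\quad\K\an a_y=\La\an a\oplus\bigl(e_0\wedge\La\an{a+1}\bigr).$$
Compare this with (2.1.4), where $b=2q+2-n$ is $2a+1$ or $2a+2$. We have $b\ges a+1\ges1$. If $a\ges1$, then also $b-2\ges a\ges1$, and if $a=0$, then $\La\an{b-2}=\La\an a$. By (1.2.4) it follows that $\K'_k\subset\K\an a$, and that the quotient is exact. The quotient is zero in degrees $\les p$ by (2.1.5), so it is unchanged by $\sigma_{>p}$. Theorem (2.1) thus gives
$$\Gr_F^pH^n(U,\C)=\HH^{n+1}\bigl(X,\sigma_{>p}\K\an a\bigr).\leqno(2.3.2)$$

The term of degree $n+1-i>p$ of this complex is a direct sum of copies of
$$\Ic^{a+1-i}\bigl(k-i(d-1)-n-1\bigr).$$
It has finite colength in $\K_k^{n+1-i}$, which has no higher cohomology. So only its $H^1$ can be nonzero among the higher cohomology groups, and only for $i\les a$. But this $H^1$ vanishes by (2.3.1), because
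$$k-a(d-1)=(m+1)d+a>nd/2.$$
Hence (2.3.2) is calculated by global sections. As $p<n$, it is the cokernel of
$$\df\wedge:(I^{(a)}\Om^n)_{k-d}\to(I^{(a+1)}\Om^{n+1})_k,$$
which is $(I^{(a+1)}/I^{(a)}J)_{k-n-1}$. This proves Theorem 2.

\hd{2.4. Complement on rational integrals.} {\it Let $q\ges0$ and $g\in I^{(q-m+1)}_{(q+1)d-n-1}$. If $q=m+1$, assume also $g\in I^{(3)}$. Then the class of $q!\,g\,\iota(\ddd x)/f^{q+1}$, where $\ddd x:=\ddd x_0\wedge\dots\wedge\ddd x_n$, lies in $F^pH^n(U,\C)$, and it corresponds to $g$ in Theorem $2$.}
\medskip

The case $q=m+1$ is covered by \cite[Theorem 8]{DS2} when $n$ is even or $d\les3$. Then $k-2(d-1)=md+2>nd/2$, and the products in the proof of (2.3.1) with $i=2$, which lie in $J^2$, show that every class has a representative in $I^{(3)}$. So the above rule determines the isomorphism in the whole range of that theorem.

\medskip\noindent{\it Proof.} The class in question is $\rho(\gamma)$ with $\gamma:=g\,\ddd x\,\dd_t^q$. For $q<m$ the assertion holds by construction. Let $a=q-m\ges0$ and $a':=\min(a,1)$. By (1.2.4) and (2.1.5) we may replace $\K\an a$ by $\K\an{a'}$ in (2.3.2). Let $\G\subset P^p\Cc$ be the inverse image of $\sigma_{>p}\K\an{a'}$ under (1.4.2). It contains $P^p\Cc'$ and $\gamma$, and $\G/P^p\Cc'$ is supported on $\Sigma$. It suffices to show that $\gamma$ is a coboundary in each stalk of this quotient. Indeed, its class in $\HH^{n+1}(X,\G)$ then comes from $\HH^{n+1}(X,P^p\Cc')$, and we conclude by applying $\rho$ and the projection $\G\to\sigma_{>p}\K\an{a'}$.

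Write $g\,\ddd x=\sum_\nu x_0^kg_\nu\,e_0\wedge\theta$ near $y$, with $g_\nu$ homogeneous of degree $\nu$ in $z$. Here $\nu\ges1$, and $\nu\ges3$ if $a'=1$. The part with $\nu\ges b$ lies in $\A'^{\,n+1}_k$. A term with $\nu<b$ equals $\df\wedge\eta$, where $\eta\in x_0^{qd}e_0\wedge\La^{n-1}$ has coefficients homogeneous of degree $\nu-1$. Since $e_0\wedge e_i=e_0\wedge\ddd z_i$, we have $\ddd\eta=x_0^{qd}u\,e_0\wedge\theta$ with $u$ homogeneous of degree $\nu-2$ (and $u=0$ if $\nu=1$). By (1.2.2) the form
$$\eta':=\eta-\tfrac{2}{(b-\nu)d}\,x_0^{qd}u\,\theta$$
is closed. Its coefficients lie in $\mm^{a'}$, and $\df\wedge\eta'=\df\wedge\eta$. So $\eta'\dd_t^{q-1}\in\G_y$ and $D(-\eta'\dd_t^{q-1})=(\df\wedge\eta)\,\dd_t^q$, as required.

\hd{2.5. Remark about weighted homogeneous singularities.} Instead of (ODP), assume that at each $y\in\Sigma$ we have $f=x_0^dh(z)$, where $h$ has an isolated singularity and is homogeneous of degree $\delta$ for positive integer weights $w_1,\dots,w_n$ without common factor. (A unit factor can be absorbed in the coordinates.) Put $\widetilde\al_y:=\sum_iw_i/\delta$ and $\widetilde\al_Y:=\min_y\widetilde\al_y$. Then {\it the isomorphisms of Theorem $1$ hold for $k/d\les\widetilde\al_Y$, and $N_k=0$ for $k/d<\widetilde\al_Y$.} The last assertion is \cite[Theorem 9]{DS2}. The proof needs two changes.

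First put $e_i:=\ddd z_i+(w_id/\delta)z_ie_0$. Then $\df=x_0^d\sum_i(\dd h/\dd z_i)e_i$. So (1.2.3) and Lemma (1.3)(i) hold with $\La$ the Koszul complex of the $\dd h/\dd z_i$, whose only cohomology is $(\OO_{X,y}/(\dd h))\,\theta$. For $u$ of weighted degree $\mu$, the factor in (1.2.2) becomes $l-(\widetilde\al_y+\mu/\delta)d$. It is nonzero if $l/d<\widetilde\al_Y$. Using a monomial basis of $\OO_{X,y}/(\dd h)$, we get (2.2.2) for $k/d<\widetilde\al_Y$.

Secondly let $\pi$ be the weighted blow-up. Its charts are cyclic quotients of smooth charts such as $z_1=\ep^{w_1}$, $z_i=\ep^{w_i}v_i$ $(i>1)$. Here $h=\ep^\delta h(1,v_2,\dots,v_n)$, and the last factor defines a smooth divisor transversal to $E$. Define $\Lc^j$ and $\At^j_l$ on these charts with the multiplicity $2$ replaced by $\delta$, and take invariants. The normalization of $\Xt$ in $F_f$ is a $V$-manifold whose boundary has $V$-normal crossings, so (1.5.1) holds by \cite[Section 1]{St2}. The basis of $\At^1_0$ now consists of $e_0$ and the $e_i/\ep^{w_i}$, so that
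$$c(l,S)=\lceil\delta l/d\rceil-\textstyle\sum_{i\in S\setminus\{0\}}w_i.$$
The higher direct images of $\OO(-cE)$ vanish for $c>-\sum_iw_i$, by the cohomology of weighted projective spaces \cite[1.4]{Do}. Hence the proof of (2.1.2) applies to $\Cc':=\pi_*\Ct$. If $k/d\les\widetilde\al_Y$, $l=k-(n+1-j)d$ and $|S|=j$, then $c(l,S)\les0$, since $S$ omits $n+1-j$ indices and $w_i\les\delta$. So $P^p\Cc'=P^p\Cc$, and we conclude as in (2.2).

\hd{2.6. Remark about the spectrum.} Assume (ODP) again. The coefficient of $t^{k/d}$ in the Steenbrink spectrum ${\rm Sp}(f)$ is $\sum_j(-1)^{n-j}\dim\Gr_F^p\widetilde H^j(F_f,\C)_\la$. The Euler characteristic of $\sigma_{>p}\K_k$ depends only on $n,d,k$. By (2.1.2) and (2.1.5), the coefficient is therefore that of a smooth hypersurface plus $(-1)^n\chi(\K_k/\K'_k)$. By (2.1.4) and (1.2.4), each node contributes $-1$ to the last term if $b\in\{1,2\}$, and $0$ otherwise. With the formula of \cite{St1} for the smooth case, we recover \cite[Theorem 4]{DS2}:
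$${\rm Sp}(f)=\bigl(t^{1/d}+\dots+t^{(d-1)/d}\bigr)^{n+1}-|\Sigma|\sum_{nd/2<k\les nd/2+d}t^{k/d}.$$

\hd{2.7. Example.} Wotzlaw's conjecture, as stated in \cite[Conjecture 1]{DS2}, is the formula of Theorem 2 with $I^{q-m+1}/I^{q-m}J$ on the right. Let $Y$ be the Segre cubic $\sum_{i=0}^9x_i^3=0$ in the hyperplane $\sum_{i=0}^9x_i=0$ of $\PP^9$, so that $n=8$, $d=3$, $m=4$. Its singular points are the $126$ points $y$ having five coordinates $1$ and five coordinates $-1$. They are nodes, since the form $\sum_iy_iv_i^2$ on $\{\sum_iv_i=0\}$ has radical $\C y$. For $q=5$ the conjecture predicts $\Gr_F^3H^8(U,\C)=(I^2/IJ)_9$.

Here $k=18$ and $b=4$, so $\K'_{18}$ is exact by (2.1.4). By (2.1.5) its term of degree $0$ is $\OO_X(-9)$, and those of degrees $1,2,3$ are sums of copies of $\OO_X(-7)$, $\OO_X(-5)$, $\OO_X(-3)$, which have no cohomology. Hence
$$\Gr_F^3H^8(U,\C)=\HH^9(X,\sigma_{>3}\K'_{18})=H^8(X,\OO_X(-9))=\C.$$

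On the other hand $N_{10}=N_{11}=0$ by (0.1). By the first vanishing and Lemma (1.3)(i), the dimension of $(R/J)_4=M_{13}$ is given by the Euler characteristic of the Koszul complex, and is $\binom94=126$ as for a regular sequence of nine quadrics. By the second and Lemma (1.3)(ii), we have $H^1(X,\Ic(4))=0$ and $\dim(R/I)_4=126$. So $I_4=J_4$. Moreover $\Ic$ is $5$-regular, so that $I_l=R_{l-5}I_5$ for $l\ges5$. Then
$$(I^2)_9=\textstyle\sum_{i\les4}I_i\,I_{9-i}\subset I_4I_5=J_4I_5.$$
Thus $(I^2/IJ)_9=0$, and the symbolic powers in Theorem 2 cannot be replaced by ordinary ones.

\begin{thebibliography}{DSW}
\bibitem[Cy]{Cy} S.~Cynk, Defect of a nodal hypersurface, Manuscripta Math. 104 (2001), 325--331.
\bibitem[De1]{De1} P.~Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lect. Notes in Math. 163, Springer, 1970.
\bibitem[De2]{De2} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971), 5--57.
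\bibitem[Di1]{Di1} A.~Dimca, Singularities and topology of hypersurfaces, Springer, 1992.
\bibitem[Di2]{Di2} A.~Dimca, Syzygies of Jacobian ideals and defects of linear systems, arXiv:1210.1795.
\bibitem[Di3]{Di3} A.~Dimca, On the syzygies and Hodge theory of nodal hypersurfaces, arXiv:1310.5344.
\bibitem[DS1]{DS1} A.~Dimca and M.~Saito, Koszul complexes and spectra of projective hypersurfaces with isolated singularities, arXiv:1212.1081.
\bibitem[DS2]{DS2} A.~Dimca and M.~Saito, Generalization of theorems of Griffiths and Steenbrink to hypersurfaces with ordinary double points, arXiv:1403.4563.
\bibitem[DSW]{DSW} A.~Dimca, M.~Saito and L.~Wotzlaw, A generalization of Griffiths theorem on rational integrals, II, arXiv:math/0702105.
\bibitem[DiSt]{DiSt} A.~Dimca and G.~Sticlaru, On the syzygies and Alexander polynomials of nodal hypersurfaces, arXiv:1111.1533.
\bibitem[Do]{Do} I.~Dolgachev, Weighted projective varieties, in Lect. Notes in Math. 956, Springer, 1982, 34--71.
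\bibitem[Es]{Es} H.~Esnault, Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere, Invent. Math. 68 (1982), 477--496.
\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, Lectures on vanishing theorems, DMV Seminar 20, Birkh\"auser, 1992.
\bibitem[Gre]{Gre} M.~Green, The period map for hypersurface sections of high degree of an arbitrary variety, Compositio Math. 55 (1985), 135--156.
\bibitem[Gri]{Gri} P.~Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969), 460--541.
\bibitem[JS]{JS} S.-J.~Jung and M.~Saito, Roots of Bernstein-Sato polynomials for projective hypersurfaces with ordinary double points, arXiv:2607.24142.
\bibitem[KT]{KT} H.~Kim and A.~Tenie, Generic Torelli for one-nodal hypersurfaces, arXiv:2612.27448.
\bibitem[Sa]{Sa} M.~Saito, Bernstein-Sato polynomials for projective hypersurfaces with weighted homogeneous isolated singularities, arXiv:1609.04801.
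\bibitem[Sc]{Sc} C.~Schoen, Algebraic cycles on certain desingularized nodal hypersurfaces, Math. Ann. 270 (1985), 17--27.
\bibitem[St1]{St1} J.~Steenbrink, Intersection form for quasi-homogeneous singularities, Compositio Math. 34 (1977), 211--223.
\bibitem[St2]{St2} J.~Steenbrink, Mixed Hodge structure on the vanishing cohomology, in Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff, 1977, 525--563.
\bibitem[Wo]{Wo} L.~Wotzlaw, Intersection cohomology of hypersurfaces, Dissertation, Humboldt-Universit\"at zu Berlin.
\end{thebibliography}
\end{document}
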